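\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\cl}[1]{\lceil#1\rceil}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Minimal Degree Criterion for Blow-ups of Toric Surfaces]{A Short Proof of the Minimal Degree Criterion for Mori Dream Blow-ups of Toric Surfaces}
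\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the toric surface of a triangle with rational slopes $s_1<s_2<s_3$ and width less than one, and blow up the identity of the torus. We give a short elementary proof that the result is a Mori Dream Space exactly when $d's_2$ is an integer, where $d'$ is the minimal degree of the slopes. This contains He's examples and non-examples, his conjecture, and the criterion of Inagawa and Kurano. The proof compares one coefficient in two products of Laurent polynomials. We also obtain He's list of non-examples with $d'\leq 9$ without a computer.
\end{abstract}
\maketitle

\section{Introduction}

Hu and Keel \cite{HK} defined Mori Dream Spaces (MDS) by conditions on the nef and movable cones. On a surface every movable divisor is nef, so a normal $\Q$-factorial projective surface $S$ is a MDS precisely when
\begin{enumerate}
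\item $\Pic(S)_\Q=N^1(S)_\Q$, and
\item finitely many semiample divisors span the nef cone of $S$.
\end{enumerate}
In the presence of (1), this amounts to finite generation of a Cox ring of $S$ \cite[Prop.~2.9]{HK}.

Projective toric surfaces are MDS, but a single blow-up can destroy the property. Let $X$ be a projective toric surface of Picard number one, such as a weighted projective plane, and let $X'$ be its blow-up at the identity $e$ of the torus.

\medskip
{\bf Question:} How can one tell from the triangle of $X$ whether $X'$ is a MDS?
\medskip

Cutkosky \cite{Cut} related this question to the existence of two disjoint curves on $X'$ and found many MDS. The first non-examples are due to Goto, Nishida and Watanabe \cite{GNW}. Gonz\'alez and Karu \cite{GK} found many more among the triangles of width $w<1$, by examining the lattice points near two vertices.

In 2017, He \cite{He} attached to such a triangle a reduced degree $d$ and a minimal degree $d'$. Write $s_2$ for the middle slope. He proved that $X'$ is a MDS if $d=0$, and that it is not a MDS if $1\leq d'\leq 9$ and $d's_2\notin\Z$. His proof lists the possible configurations of lattice points and evaluates an interpolation determinant for each, with a computer at both stages. He conjectured that the bound on $d'$ is unnecessary.

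In 2022, Inagawa and Kurano \cite{IK} settled the conjecture by showing that a sufficient condition for finite generation, found in \cite{KN}, is also necessary (see also \cite{Kur}). They turn the question into the triviality of a line bundle on thickenings of the negative curve, and then into a factorization problem for a unit in explicitly described rings. They solve this problem after classifying the triangles for which the condition fails.

Here we prove the criterion for all $d'$ at once, with no interpolation determinants, thickenings, cohomology or classification of triangles. If $X'$ is a MDS, then a certain Laurent polynomial $F$ exists. A dimension count gives two more polynomials $f$ and $g$, and exactly one monomial of $g$ lies outside a corner of the triangle. The coefficient of that monomial is additive under multiplication. Comparing it in two products of powers of $F$, $f$ and $g$ gives $d's_2\in\Z$. Remark \ref{credit} says which ingredients come from earlier work.

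\tableofcontents

\section{Main Results}\label{results}

\noindent{\bf Notations and Settings.} The ground field is $\CC$. Fix rational numbers $s_1<s_2<s_3$. Let $\Delta_0$ be the triangle whose sides of slopes $s_1$ and $s_3$ meet at $(0,0)$ and whose side of slope $s_2$ contains $(0,1)$. Its horizontal width is
\[w=\frac{1}{s_2-s_1}+\frac{1}{s_3-s_2}.\]
Let $X$ be the toric surface of $\Delta_0$, and $X'$ its blow-up at $e=(1,1)$.

\medskip
{\bf Assumption: $w<1$.} In particular $s_2-s_1>1$ and $s_3-s_2>1$.
\medskip

Let $m$ be the least positive integer for which $\Delta_1=m\Delta_0$ is a lattice triangle. A {\em column} of $\Delta_1$ is the set of its lattice points on a line $x=k$, $k\in\Z$, lying strictly between the left and right vertices.

\begin{defi}[\cite{He}]
Consider the integers $j\geq0$ such that exactly $j$ columns of $\Delta_1$ have at most $j$ points. The largest is the {\em reduced degree} $d$. The least positive one is the {\em minimal degree} $d'$; if none is positive, then $d'=0$.
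\end{defi}

\begin{theorem}\label{main}
The blow-up $X'$ is a MDS if and only if $d's_2\in\Z$.
\end{theorem}

The proof is completed in Section \ref{mainproof}. The next statement consists of Theorems 2.6 and 2.13 and Conjecture 2.10 of \cite{He}.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item If $d=0$, then $X'$ is a MDS.
\item If $d'=1$, and in particular if $d=1$, then $s_2\notin\Z$ and $X'$ is not a MDS.
\item If $d'\geq2$ and $d's_2\notin\Z$, then $X'$ is not a MDS.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $d'=d$ when $d\leq1$, so only the claim $s_2\notin\Z$ in (2) needs an argument. The line of any column meets $\Delta_1$ in a segment of length greater than $1$. If $s_2\in\Z$, the top of this segment is a lattice point. Then every column has at least two points, and $d'\neq1$.
\end{proof}

The lattice points near the left and right vertices are described by the sets
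\[L_k=\Z\cap[ks_1,ks_2],\qquad R_k=\Z\cap[ks_2,ks_3]\qquad(k\geq0).\]
They are nonempty, and $L_0=R_0=\{0\}$. Put $l_k=|L_k|$, $r_k=|R_k|$, and
\[\pi(j)=\#\{k\geq1\mid l_k\leq j\}+\#\{k\geq1\mid r_k\leq j\}.\]

Theorem \ref{main} needs no list of triangles. For completeness, in Section \ref{listproof} we also prove He's list \cite[Thm.~2.14]{He} by hand.

\begin{theorem}\label{list}
Suppose $2\leq d'\leq9$ and $d's_2\notin\Z$. Up to the symmetries of Remark \ref{sym}, one of the following holds.
\begin{enumerate}
\item $l_1=d'$, and $r_k=k+1$ for $1\leq k<d'$. These are the non-examples of \cite{GK}.
\item $d'=2a+1$ with $a\in\{2,3,4\}$, and
\begin{equation}\label{box}
-2-\frac1a<s_1\leq-2,\qquad \frac1{a+1}<s_2<\frac1a,\qquad 2\leq s_3<2+\frac1{a+1}.
\end{equation}
\end{enumerate}
Conversely, if $w<1$ and \eqref{box} holds for an integer $a\geq2$, then $d'=2a+1$, and $X'$ fails to be a MDS exactly when $d's_2\neq2$.
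\end{theorem}

\begin{remark}\label{sym}
A shear $(x,y)\mapsto(x,y+tx)$ with $t\in\Z$ adds $t$ to the slopes and preserves $l_k$ and $r_k$. The reflection $(x,y)\mapsto(-x,y)$ changes the slopes to $-s_3<-s_2<-s_1$ and exchanges $l_k$ with $r_k$. Both preserve $w$, $d'$, the condition $d's_2\in\Z$, and the isomorphism class of $X'$.
\end{remark}

\begin{remark}\label{credit}
The preliminary results are largely known, and we prove all of them. Proposition \ref{geom} is the criterion of \cite{Cut} in the form used in \cite{GK}. Lemma \ref{terms} is dual to the removal of columns by B\'ezout's Theorem in \cite{He}. The dimension count in Lemma \ref{exist} corresponds to the sufficient condition of \cite{KN}; see also \cite[\S2]{GGK}. Lemma \ref{count} is from \cite{He}. The column sizes in Lemma \ref{corner} are stated in \cite[Rem.~2.12]{He}, and such configurations are studied in detail in \cite[\S6]{IK}.

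The simplification lies in Section \ref{nonex}. The coefficient $\delta$ used there can be viewed as an elementary substitute for the obstruction to trivializing the line bundle of \cite{IK}. The idea of avoiding cohomology by working with products of Laurent polynomials appears in \cite{GGK}, where it is applied to negative curves of higher multiplicity at $e$.
\end{remark}

\section{The Interpolation Problem}

Let $\mm=(x-1,y-1)\subset\CC[x^{\pm1},y^{\pm1}]$. We write a Laurent polynomial as $F=\sum_kF_k(y)x^k$, and let $\supp F_k\subset\Z$ be the set of exponents occurring in $F_k$. For integers $W\geq1$ and $h$, we say that $F$ has {\em type $(W,h)$} if
\[F=1+F_1x+\dots+F_{W-1}x^{W-1}+(-1)^Wy^hx^W\quad\text{and}\quad F\in\mm^W.\]
Types add under multiplication.

Suppose $h=s_2W\in\Z$. Let $T_W$ be the translate of $(W/w)\Delta_0$ with left vertex $(0,0)$ and right vertex $(W,h)$. For $0\leq k\leq W$, its lattice points on the line $x=k$ have heights in
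\begin{equation}\label{col}
L_k\cap(h-R_{W-k}).
\end{equation}
Both intervals have largest element $\fl{ks_2}$, so there are $\min(l_k,r_{W-k})$ such points.

\begin{prop}\label{geom}
The blow-up $X'$ is a MDS if and only if, for some integer $W\geq1$ with $s_2W\in\Z$, there is a polynomial of type $(W,s_2W)$ supported in $T_W$.
\end{prop}

\begin{proof}
Let $E$ be the exceptional curve and $H$ the pullback of the ample $\Q$-divisor of $\Delta_0$. They form a basis of $\Pic(X')_\Q=N^1(X')_\Q$, and $H^2=w$. Let $C$ be the strict transform of the closure of $\{y=1\}$. The Newton segment of $1-y$ lies in $\Delta_0$ and meets all three sides, so $C$ has class $H-E$ and $C^2=w-1<0$. The two negative curves $C$ and $E$ span the cone of curves. Hence the nef cone is spanned by $H$, which is semiample, and by
\[D=w^{-1}H-E\sim_\Q C+(w^{-1}-1)H,\qquad\text{where } D\cdot C=0.\]
So $X'$ is a MDS if and only if $D$ is semiample.

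When $T_W$ is a lattice triangle, the sections of $WD$ are the elements of $\mm^W$ supported in $T_W$. Such a section is nonzero at the torus-fixed point $p$ of the left vertex exactly when its constant term is nonzero. Moreover $p=\lim_{x\to0}(x,1)$ lies on $C$.

If $D$ is semiample, then some such section $F$ has $F_0=1$. The polynomial $F(x,1)$ has degree at most $W$ and is divisible by $(1-x)^W$, so it equals $(1-x)^W$. Thus $F$ has type $(W,s_2W)$.

Conversely, let $F$ be as in the statement. Replacing $F$ by a power, we may assume that $T_W$ is a lattice triangle. The zero divisor of the section $F$ misses $p$, so it does not contain $C$. As $D\cdot C=0$, it is disjoint from $C$. By the displayed formula the stable base locus of $D$ lies in $C$, so it is empty.
\end{proof}

\begin{lemma}\label{terms}
Let $\Phi=\sum_{k=0}^W\Phi_kx^k$ be a nonzero element of $\mm^W$, and let $(y-1)^j$ be the highest power of $y-1$ dividing it. Then at most $j$ of the polynomials $\Phi_0,\dots,\Phi_W$ have $j$ or fewer terms.
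\end{lemma}

\begin{proof}
A nonzero Laurent polynomial $\sum c_\nu z^\nu$ divisible by $(z-1)^i$ has more than $i$ terms, because its coefficients solve the Vandermonde system $\sum c_\nu\nu^q=0$, $0\leq q<i$.

Put $\Psi=\Phi/(y-1)^j$. Then $\Psi(x,1)$ is nonzero and vanishes to order at least $W-j$ at $x=1$. So at least $W+1-j$ of the $\Phi_k$ are nonzero. Each of these is divisible by $(y-1)^j$, and hence has more than $j$ terms.
\end{proof}

\begin{lemma}\label{exist}
Let $W\geq1$ and suppose $\pi(j)<j$ for $0<j<W$. Let $I_1,\dots,I_{W-1}\subset\Z$ be finite sets with $|I_k|\geq\min(l_k,r_{W-k})$. Then for every $h\in\Z$ there is a polynomial $F$ of type $(W,h)$ with $\supp F_k\subset I_k$ for $0<k<W$.
\end{lemma}

\begin{proof}
For $0<j<W$, at most $\pi(j)<j$ of the sets have $j$ or fewer elements. So the $j$-th smallest set has at least $j+1$ elements. Shrink the sets so that their sizes are $2,\dots,W$ in some order, and add $I_0=\{0\}$ and $I_W=\{h\}$. We now have $\binom{W+1}{2}+1$ monomials, while $\mm^W$ has codimension $\binom{W+1}2$. Hence there is a nonzero $F=\sum_{k=0}^WF_kx^k\in\mm^W$ with $\supp F_k\subset I_k$ for all $k$.

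Let $(y-1)^j$ be the highest power of $y-1$ dividing $F$. No $F_k$ has more than $W$ terms, so $j<W$. If $j>0$, then $j+1$ of the sets $I_0,\dots,I_W$ have at most $j$ elements, contrary to Lemma \ref{terms}. So $j=0$, and $F(x,1)$ is a nonzero constant times $(1-x)^W$. Divide $F$ by this constant.
\end{proof}

\section{The Minimal Degree}

The inclusion $L_i+L_k\subset L_{i+k}$ gives
\begin{equation}\label{super}
l_{i+k}\geq l_i+l_k-1,\quad\text{with equality if and only if } L_i+L_k=L_{i+k}.
\end{equation}
So the sequence $l_k$ is nondecreasing, and it is strictly increasing if $l_1\geq2$. The same statements hold for $R_k$ and $r_k$.

\begin{lemma}\label{count}
We have $\pi(j)\leq j$ for all $j\geq0$. The minimal degree $d'$ is the least $j>0$ with $\pi(j)=j$, and is $0$ if there is no such $j$.
\end{lemma}

\begin{proof}
If $l_k\leq j$ then $k(s_2-s_1)<j+1$, and if $r_k\leq j$ then $k(s_3-s_2)<j+1$. Hence $\pi(j)<w(j+1)<j+1$.

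The column of $\Delta_1$ through the lowest vertex has $m+1$ points. Going from the left vertex up to and including this column, the column sizes are $l_1,l_2,\dots$; going from the right vertex they are $r_1,r_2,\dots$. So for $j\leq m$, exactly $\pi(j)$ columns have at most $j$ points. For $j>m$ both counts are less than $j$. Indeed, the width $mw$ of $\Delta_1$ is an integer less than $m$, and so $\pi(j)<(1-\frac1m)(j+1)<j$.
\end{proof}

\begin{lemma}\label{corner}
Suppose $n=d'\geq1$. There are integers $a,b\geq0$, both positive if $n\geq2$, such that $a+b=l_a=r_b=n$ and:
\begin{enumerate}
\item for $0<j<n$, exactly $j+1$ of the numbers $l_0,\dots,l_{a-1},r_0,\dots,r_{b-1}$ are at most $j$;
\item $L_k+L_{a-k}=L_a$ for $0\leq k\leq a$, and $R_k+R_{b-k}=R_b$ for $0\leq k\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, take $(a,b)=(1,0)$ or $(0,1)$ according as $l_1=1$ or $r_1=1$. Let $n\geq2$. Then $\pi(1)=0$, so both sequences are strictly increasing. Since $\pi(n)-\pi(n-1)\geq2$, both take the value $n$, say $l_a=r_b=n$. Then $a,b\geq1$ and $a+b=\pi(n)=n$.

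Let $\alpha(j)$ be the least $k$ with $l_k>j$, and $\beta(j)$ the least $k$ with $r_k>j$. By \eqref{super}, $\alpha$ and $\beta$ are subadditive. Also $\alpha(j)+\beta(j)=\pi(j)+2$ for $j\geq1$. For $0<j<n$, the minimality of $n$ gives
\[n+2=\alpha(n)+\beta(n)\leq(\pi(j)+2)+(\pi(n-j)+2)\leq(j+1)+(n-j+1).\]
So equality holds throughout. Thus $\pi(j)+2=j+1$, which is (1), and $\alpha(j)+\alpha(n-j)=\alpha(n)=a+1$.

For $0<k<a$, take $j=l_k$. Then $\alpha(j)=k+1$, so $\alpha(n-j)=a-k$, and therefore $l_{a-k}>n-j=l_a-l_k$. By \eqref{super}, $L_k+L_{a-k}=L_a$. The argument for $R_b$ is the same.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{Examples}\label{ex}
Suppose $d's_2\in\Z$. Let $W$ be the denominator of $s_2$. Then $d'=0$ or $d'\geq W$, so $\pi(j)<j$ for $0<j<W$. Lemma \ref{exist}, applied to the sets \eqref{col}, gives a polynomial of type $(W,s_2W)$ supported in $T_W$. By Proposition \ref{geom}, $X'$ is a MDS.

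\subsection{Non-examples}\label{nonex}
Suppose $d's_2\notin\Z$. Put $n=d'\geq1$, and take $a,b$ from Lemma \ref{corner}. After a reflection we may assume that $(a,b)=(1,0)$ or $1\leq a\leq b$. Comparing endpoints in Lemma \ref{corner}(2) gives
\begin{equation}\label{floor}
\begin{aligned}
\fl{ks_2}+\fl{(a-k)s_2}&=\fl{as_2}&&(0\leq k\leq a),\\
\cl{ks_2}+\cl{(b-k)s_2}&=\cl{bs_2}&&(0\leq k\leq b).
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{nonint}
ks_2\notin\Z\quad\text{for }0<k<a.
\end{equation}
Indeed, by \eqref{floor} the fractional parts satisfy $\{ks_2\}\leq\{as_2\}$ for $0\leq k\leq a$, and $\{-ks_2\}\leq\{-bs_2\}$ for $0\leq k\leq b$. If the denominator $u$ of $s_2$ were less than $a$, we would have $u<a\leq b$. Then $\{as_2\}=1-1/u=\{-bs_2\}$, and $ns_2=as_2+bs_2$ would be an integer.

Let $c=\fl{as_2}+1$ be the first integer above $L_a$.

\begin{defi}
A polynomial $F$ of type $(W,h)$ is {\em admissible} if
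\begin{gather*}
\supp F_k\subset L_k\quad(0\leq k<a),\qquad \supp F_a\subset L_a\cup\{c\},\\
\supp F_{W-k}\subset h-R_k\quad(0\leq k\leq b).
\end{gather*}
Here $F_k=0$ for $k<0$ or $k>W$, and we do not require $h=s_2W$. Let $\delta(F)$ be the coefficient of $x^ay^c$ in $F$.
\end{defi}

\begin{lemma}\label{delta}
Let $F$ and $G$ be admissible.
\begin{enumerate}
\item The product $FG$ is admissible, and $\delta(FG)=\delta(F)+\delta(G)$.
\item If $F$ and $G$ have the same type $(W,h)$ and $W\geq n$, then $\delta(F)=\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use $L_i+L_k\subset L_{i+k}$ and $R_i+R_k\subset R_{i+k}$, and note that in
\[(FG)_a=F_a+G_a+\sum_{0<k<a}F_kG_{a-k}\]
the last sum is supported in $L_a$.

(2) Put $\Phi=F-G\in\mm^W$, and suppose $\Phi_a\neq0$. Let $(y-1)^j$ be the highest power of $y-1$ dividing $\Phi$. Since $\Phi_a$ has at most $n+1$ terms, $j\leq n$. Consider the $n+1$ polynomials
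\[\Phi_0,\dots,\Phi_{a-1},\qquad\Phi_W,\dots,\Phi_{W-b}.\]
Their indices are distinct because $W-b\geq a$. They have at most $l_0,\dots,l_{a-1},r_0,\dots,r_b$ terms respectively. At least $j+1$ of them have $j$ or fewer terms: for $j=0$ because $\Phi_0=0$, for $0<j<n$ by Lemma \ref{corner}(1), and for $j=n$ because all of them do. This contradicts Lemma \ref{terms}. Hence $F_a=G_a$.
\end{proof}

\begin{lemma}\label{fg}
Put $h_0=\fl{as_2}+\cl{bs_2}$. There are admissible polynomials $f$ of type $(n,h_0)$ and $g$ of type $(a,c)$, with $\delta(f)=0$ and $\delta(g)=(-1)^a$.
\end{lemma}

\begin{proof}
Since $\pi(j)<j$ for $0<j<n$, we may use Lemma \ref{exist} with $W=n$ and with $W=a$.

The intervals $L_a$ and $h_0-R_b$ are equal, as both have $n$ elements and largest element $\fl{as_2}$. Take $I_k=L_k$ for $k\leq a$ and $I_k=h_0-R_{n-k}$ for $k\geq a$. Then Lemma \ref{exist} gives $f$.

For $g$, take $I_k=L_k\cap(c-R_{a-k})$ for $0<k<a$. By \eqref{nonint} and \eqref{floor},
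\[\max(c-R_{a-k})=\fl{as_2}+1-\cl{(a-k)s_2}=\fl{as_2}-\fl{(a-k)s_2}=\max L_k.\]
So $|I_k|=\min(l_k,r_{a-k})$, and Lemma \ref{exist} gives $g$ of type $(a,c)$. Its last term is $(-1)^ax^ay^c$. For admissibility it remains to check that $\supp g_0=\{0\}\subset c-R_a$. This holds because $as_2<c\leq as_2+1<as_3$.
\end{proof}

Now suppose that $X'$ is a MDS. Proposition \ref{geom} gives a polynomial $F$ of type $(W,s_2W)$ supported in $T_W$. By \eqref{col}, $F$ is admissible and $\delta(F)=0$. Since $c\neq as_2$, the vectors $(a,c)$ and $(W,s_2W)$ form a basis of $\Q^2$. So there are positive integers $N,\lambda,\lambda',\mu,\mu'$ with
\[N(n,h_0)+\lambda(a,c)+\mu(W,s_2W)=\lambda'(a,c)+\mu'(W,s_2W).\]
The admissible polynomials
\[f^Ng^\lambda F^\mu\qquad\text{and}\qquad g^{\lambda'}F^{\mu'}\]
have the same type, and its first entry is at least $n$. By Lemma \ref{delta}, $(-1)^a\lambda=(-1)^a\lambda'$. Hence $(n,h_0)$ is proportional to $(W,s_2W)$, that is, $ns_2=h_0\in\Z$. This contradiction proves Theorem \ref{main}.\qed

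\begin{remark}
Let $u$ be the denominator of $s_2$. The condition EMU of \cite{IK} says that, for $0<j<u$, the $j$-th smallest of the columns $x=1,\dots,u-1$ of $T_u$ has at least $j+1$ points. This is the only property of the sets $I_k$ used in the proof of Lemma \ref{exist}, so EMU implies that $X'$ is a MDS. Conversely, if $X'$ is a MDS then $d's_2\in\Z$, so $\pi(j)<j$ for $0<j<u$ as in Section \ref{ex}, and EMU follows. Thus we have also reproved the criterion of Inagawa and Kurano.
\end{remark}

\section{Proof of Theorem \ref{list}}\label{listproof}

Let $n=d'$ with $2\leq n\leq9$ and $ns_2\notin\Z$. After a reflection, $1\leq a\leq b$ in Lemma \ref{corner}. Part (1) of that lemma says that
\begin{equation}\label{perm}
l_1,\dots,l_{a-1},r_1,\dots,r_{b-1}\quad\text{is a permutation of}\quad2,\dots,n-1,
\end{equation}
and part (2) gives $l_k+l_{a-k}=n+1$ for $0\leq k\leq a$. If $a=1$, we are in case (1) of the theorem.

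Let $a\geq2$, and shear so that $0<s_2<1$. By \eqref{super}, $b(r_1-1)\leq r_b-1<2b$. Hence $r_1=2$, so $s_3\geq2$, and $l_1\geq3$ by \eqref{perm}.

\medskip
{\bf Case I: $l_2=2l_1-1$.} Here $L_2=L_1+L_1$ has largest element $0$, so $s_2<1/2$ and $R_2\supset\{1,2,3,4\}$. Since $n\geq l_2\geq5$, the number $3$ occurs in \eqref{perm}, and it can only be $l_1$. Thus $l_2=5$. If $a=3$, then $l_3=l_1+l_2-1=7$. If $a\geq4$, then $l_4\geq2l_2-1=9$, so $a=4$, $n=9$ and $l_3=n+1-l_1=7$. In all cases $a\in\{2,3,4\}$, $n=2a+1$, $b=a+1$, and $L_a=\{-2a,\dots,0\}$. This gives the bounds on $s_1$ in \eqref{box}, and $s_2<1/a$.

Now $R_{a+1}$ contains $\{2,\dots,2a+2\}$ and has $2a+1$ elements, so the two sets are equal. This gives the remaining bounds in \eqref{box}.

\medskip
{\bf Case II: $l_2\geq2l_1$.} We show that this cannot happen. Lemma \ref{corner}(2) excludes $a=2$, and $l_4\geq2l_2-1\geq11$ excludes $a\geq4$. So $a=3$ and $n=l_1+l_2-1\leq9$. Hence $l_1=3$ and $l_2\in\{6,7\}$.

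If $l_2=7$, then $n=9$, and \eqref{perm} gives $r_2=4$ and $r_4=6$, contrary to \eqref{super}.

If $l_2=6$, then $n=8$, so $s_2\neq1/2$, and \eqref{perm} gives $r_2=4$ and $r_3=5$. From $L_3=L_1+L_2$ we get $\fl{3s_2}=\fl{2s_2}$. Thus $s_2<1/3$ or $1/2<s_2<2/3$. In the first case $R_3\supset\{1,\dots,6\}$. In the second, $R_2=\{2,\dots,5\}$, so $s_3\geq5/2$ and $R_3\supset\{2,\dots,7\}$. Both contradict $r_3=5$.

\medskip
Conversely, suppose that \eqref{box} holds with $a\geq2$. Then
\[L_k=\{-2k,\dots,0\},\quad R_k=\{1,\dots,2k\}\quad(1\leq k\leq a),\qquad R_{a+1}=\{2,\dots,2a+2\}.\]
Both sequences $l_k$ and $r_k$ are strictly increasing. So $\pi(j)=j-1$ for $1\leq j\leq2a$ and $\pi(2a+1)=2a+1$, which means $d'=2a+1$. Finally $1<d's_2<3$, so by Theorem \ref{main}, $X'$ is a MDS exactly when $d's_2=2$.\qed

\end{document}
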